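# Exact oracle inequalities for covariance estimation via Cholesky decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We estimate the precision matrix of a centered Gaussian vector of size $p$ from $n$ observations, under the Kullback loss, given a collection of sparsity patterns for its Cholesky factor. We prove an oracle inequality with leading constant one and with no remainder depending on the target. It holds for collections of any size, even when the ordering of the variables is unknown. The only requirement is that each variable has at most $n-3$ parents, which is necessary for a bounded risk. The constants attached to the dimension and to the weight of a model are optimal. As a consequence, the minimax risk over directed graphical models with at most $k$ parents per vertex is equivalent to $kp\log(p/k)/(n-k)$ when $p/k$ and $n-k$ tend to infinity. The main tool is a domination theorem: every density estimator based on $n-2$ observations is dominated by a Gaussian estimator based on $n$ observations. We derive it from Yau's theorem on the complex Monge–Ampère equation. The estimator is a theoretical benchmark and not a practical algorithm.

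## 1. Introduction

A large covariance matrix $\Sigma$ can only be estimated accurately if it has some structure. One useful structure is the sparsity of the Cholesky factor of $\Omega=\Sigma^{-1}$, whose rows contain the regression coefficients of each variable on the preceding ones. A sparsity pattern is then a directed acyclic graph $m$, described by the parent sets $m_1,\dots,m_p$.

Verzelen [23] selects $m$ by penalized maximum likelihood. Write $\mathcal K$ for the Kullback loss and $\Omega_m$ for the best approximation of $\Omega$ in the model $m$. His main result [23, Th. 4.4] states that, for $K>1$, the estimator ChoSelect satisfies

$$\mathbb E\,\mathcal K(\Omega;\widehat\Omega)\le L_{K,\eta}\inf_m\Big[\mathcal K(\Omega;\Omega_m)+\mathrm{pen}(m)+\frac pn\Big]+\tau_n, \tag{1}$$

where

$$\mathrm{pen}(m)=K\sum_{i=1}^p\frac{|m_i|}{n-|m_i|}\Big(1+\sqrt{2H_i(|m_i|)}\Big)^2 .$$

Here $e^{dH_i(d)}$ is the number of candidate parent sets of size $d$ for the variable $i$, and $H_i(0)=0$. The constant $L_{K,\eta}$ is unspecified. The remainder $\tau_n$ is exponentially small in $n$, but it is proportional to $p+\mathcal K(\Omega;I_p)$ and is therefore unbounded in $\Omega$. The theorem requires a given ordering and $n\ge n_0(K)$. It also requires an assumption $(\mathbb H_{K,\eta})$, which bounds each term of the above sum by a small enough $\eta<1$. For complete graph selection, this limits the number of parents to the order $n/\log p$ when $p$ is much larger than $n$.

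Later work gives rates in matrix norms for bandable and sparse Cholesky factors [18, 15] and near-optimal sample complexities for a fixed graph [4]. Unknown orderings are studied in [22] under eigenvalue conditions, and in [8, 6] for graph recovery with equal noise variances. For a single sparse regression with Gaussian design, Verzelen [24] shows that the prediction risk grows exponentially in $k\log(p/k)/n$ once this ratio is large. After taking logarithms, this anticipates the order of our minimax bound when the ordering is known and $k$ is a small fraction of $n$. The exact constant for regression is known when the design is isotropic and $k\log p=o(n)$ [21, 10].

Oracle inequalities with leading constant one are usually obtained by aggregation. They are available for fixed design regression [16], for bounded losses with random design [11], and for density estimation through progressive mixtures [2, 5, 25]. The last method suits the Kullback loss, but it returns a mixture and not a precision matrix. Mixtures are known to improve on plug-in densities [1], so that some loss should be expected on returning to the Gaussian family.

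We show that this loss is at most two observations, in every dimension (Theorem 4.2). We then obtain an estimator for which (1) holds with the following changes (Theorem 4.3 and Corollary 4.4):

- the factor $L_{K,\eta}$ in front of the bias becomes $1$, and the penalty is essentially halved;
- the remainder $\tau_n$ disappears;
- the assumptions $(\mathbb H_{K,\eta})$ and $n\ge n_0(K)$ are replaced by $|m_i|\le n-3$.

A version of the bound holds for graphs that share no common ordering. To our knowledge, neither the domination theorem nor an exact oracle inequality for this problem has appeared before. The estimator must differ from ChoSelect, since no rule that selects a single graph satisfies such a bound (Proposition 4.5).

Section 2 fixes the notation and Section 3 describes the estimator. The oracle inequalities and their optimality are stated in Section 4. Sections 5 and 6 apply them to banding and to complete graph selection. Section 7 discusses the limits of the results, and Section 8 contains the proofs.

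## 2. Preliminaries

### 2.1. Link with conditional regression and graphical models

Let $X\sim P_\Omega=\mathcal N(0,\Sigma)$ with $\Sigma$ non-singular. The loss is

$$\mathcal K(\Omega;\Omega')=\tfrac12\big[\operatorname{tr}(\Sigma\Omega')-\log\det(\Sigma\Omega')-p\big].$$

Put $s_i=\operatorname{Var}(X_i\mid X_{<i})$, and let $s_i'$ be the same quantity under $\Omega'$. Let $l_i$ be the variance, under $P_\Omega$, of the difference between the linear predictors of $X_i$ from $X_{<i}$ given by $\Omega$ and by $\Omega'$. The chain rule gives a sum of non-negative terms:

$$\mathcal K(\Omega;\Omega')=\sum_{i=1}^p\frac12\Big[\log\frac{s_i'}{s_i}+\frac{s_i+l_i}{s_i'}-1\Big]. \tag{2}$$

A *graph* is a directed acyclic graph $m=(m_1,\dots,m_p)$ on $\{1,\dots,p\}$. It is *ordered* if $m_i\subset\{1,\dots,i-1\}$ for all $i$. We write $|m|=\sum_i|m_i|$ and $d(m)=\max_i|m_i|$.

The model $\mathcal S_m$ consists of the precision matrices whose density factorizes along $m$. For an ordered graph, this means that the off-diagonal part of row $i$ of the Cholesky factor is supported by $m_i$. With $s_{i,m_i}=\operatorname{Var}(X_i\mid X_{m_i})$, the minimizer $\Omega_m$ of $\mathcal K(\Omega;\cdot)$ over $\mathcal S_m$ satisfies

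$$\mathcal K(\Omega;\Omega_m)=\frac12\sum_{i=1}^p\log\frac{s_{i,m_i}}{s_i}. \tag{3}$$

### 2.2. Notations

We observe independent copies $X^{(1)},\dots,X^{(n)}$ of $X$. A *density estimator* is a probability density that depends measurably on the sample. The Kullback divergence between arbitrary laws is written $\mathrm{KL}(\cdot\,\|\,\cdot)$. The minimax risk over a set $\mathcal U$ is $\mathcal R_n(\mathcal U)=\inf_{\widehat\Omega}\sup_{\Omega\in\mathcal U}\mathbb E\,\mathcal K(\Omega;\widehat\Omega)$. The letter $L$ denotes universal constants, and $L_K$ depends only on $K$.

## 3. Description of the procedure

Fix a variable $i$, a parent set $m_i$ of size $d$, and an integer $t>d$. Put $u=t-d$. Regress $X_i$ on $X_{m_i}$ using the first $t$ observations. Let $\widehat\beta$ be the least-squares estimator, $R$ the residual sum of squares and $W$ the Gram matrix of the covariates. With $h=x^*W^{-1}x$, the classical Student predictive density (see [17]) is

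$$\widehat q_{i,m_i,t}(y\mid x)=\frac{\Gamma(\frac{u+1}2)}{\Gamma(\frac u2)\sqrt{\pi(1+h)R}}\left(1+\frac{(y-\langle\widehat\beta,x\rangle)^2}{(1+h)R}\right)^{-(u+1)/2}. \tag{4}$$

The estimator is built in three steps.

1. Compute the densities (4) for the candidate graphs.
2. Combine them into one density $\widehat q$ by the mixtures of Section 8.3, using only the first $n-2$ observations.
3. Form the complex vector $Z=(X^{(n-1)}+\mathrm iX^{(n)})/\sqrt2$. Let $\widehat Q$ be the density of $Z$ predicted by $\widehat q$, averaged over the rotations $z\mapsto e^{\mathrm i\theta}z$. Look for a real function $\Phi$ on $\mathbb C^p$ whose complex Hessian $\mathsf H=(\partial_{z_j}\partial_{\bar z_k}\Phi)$ is positive definite and satisfies
$$\det\mathsf H(z)\,e^{-\mu(z)}=\pi^p\,\widehat Q(z),\qquad \mu(z)=\tfrac12\tfrac{d}{dt}\Phi(tz)\big|_{t=1}. \tag{5}$$
Return the matrix $\operatorname{Re}\mathsf H(Z)$.

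We only need a one-sided, approximate version of (5). The final estimator is a limit of averages of the resulting matrices (Section 8.2). When $p=1$, equation (5) has an explicit solution, and step 3 returns the hazard rate of $|Z|^2$ under $\widehat Q$ at the observed value.

Equation (5) belongs to the family of weighted Monge–Ampère equations studied by Berman and Witt Nyström [3]. Real Monge–Ampère equations have been combined with integration by parts by Serre [20] and Fathi [7] for other purposes. Links between prediction and estimation risks in Gaussian location models are given in [9].

## 4. Risk analysis

### 4.1. Parametric estimation

**Proposition 4.1.** *Let $|m_i|=d<t$ and let $X$ be independent of the sample. Then*

$$\mathbb E\big[-\log\widehat q_{i,m_i,t}(X_i\mid X_{m_i})\big]\le\frac12\log(2\pi e\,s_{i,m_i})+\frac{d+1}{2(t-d)-1}.$$

### 4.2. From densities to precision matrices

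**Theorem 4.2.** *Let $n\ge2$ and $p\ge1$. For every density estimator $\widehat q$ on $\mathbb R^p$ based on $n-2$ observations, there is an estimator $\widetilde\Omega$ based on $n$ observations such that*

$$\mathbb E\,\mathcal K(\Omega;\widetilde\Omega)\le\mathbb E\,\mathrm{KL}(P_\Omega\,\|\,\widehat q)\qquad\text{for every }\Omega .$$

**Remark 4.1.** One additional observation would not suffice. For $p=1$, Proposition 4.1 gives a density estimator with bounded risk from one observation. By Proposition 4.5(a) below, no estimator of $\Omega$ has bounded risk from two.

### 4.3. Main result

For $0\le d\le n-3$, $D\ge1$ and $\Delta\ge0$, define

$$V(d,D,\Delta)=\frac{\Big[\sqrt D+\sqrt{2\Delta}+L_0\sqrt{\log(1+D+\Delta)}\Big]^2}{2(n-d)-5},$$

where $L_0$ is a sufficiently large universal constant.

**Theorem 4.3.** *Let $n\ge3$ and $p\ge1$.*

*(i) Let $\mathcal M=\mathcal M_1\times\dots\times\mathcal M_p$ be a collection of ordered graphs with $|m_i|\le n-3$. Take weights with $\sum_{m_i\in\mathcal M_i}e^{-\Delta_{i,m_i}}\le1$ for each $i$. There is an estimator $\widetilde\Omega$ such that, for every $\Omega$,*

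$$\mathbb E\,\mathcal K(\Omega;\widetilde\Omega)\le\min_{m\in\mathcal M}\Big\{\mathcal K(\Omega;\Omega_m)+\sum_{i=1}^pV\big(|m_i|,|m_i|+1,\Delta_{i,m_i}\big)\Big\}.$$

*(ii) Let $\mathcal M$ be any collection of graphs with $d(m)\le n-3$. Take weights with $\sum_{m\in\mathcal M}e^{-\Delta_m}\le1$. There is an estimator $\widetilde\Omega$ such that, for every $\Omega$,*

$$\mathbb E\,\mathcal K(\Omega;\widetilde\Omega)\le\min_{m\in\mathcal M}\Big\{\mathcal K(\Omega;\Omega_m)+V\big(d(m),p+|m|,\Delta_m\big)\Big\}.$$

The following form is directly comparable with (1).

**Corollary 4.4.** *For a collection as in (i), there is an estimator such that, for every $\Omega$ and every $K>1$,*

$$\mathbb E\,\mathcal K(\Omega;\widetilde\Omega)\le\min_{m\in\mathcal M}\left\{\mathcal K(\Omega;\Omega_m)+\sum_{i=1}^p\frac{K|m_i|\big(1+\sqrt{2H_i(|m_i|)}\big)^2+L_K}{2(n-|m_i|)-5}\right\}.$$

**Remark 4.2.** Assumption $(\mathbb H_{K,\eta})$ forces $|m_i|<n/2$. In that case, for $n\ge10$, the expression in braces is at most

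$$\mathcal K(\Omega;\Omega_m)+\frac{n}{2n-10}\,\mathrm{pen}(m)+L_K\frac pn .$$

Corollary 4.4 thus contains the bound (1). Likewise, the weights $\Delta_{i,m_i}$ cover the prior-based version [23, Prop. 4.5].

### 4.4. Optimality

**Proposition 4.5.** *Let $n\ge2$.*

*(a) If $d(m)\ge n-2$, then $\mathcal R_n(\mathcal S_m)=\infty$.*

*(b) Let $1\le q<p$, and let $m$ have $m_i=\emptyset$ for $i\le q$ and $m_i=\{1,\dots,q\}$ for $i>q$. Then $\mathcal R_n(\mathcal S_m)\ge\frac{p-q}2\log(1+q/n)$.*

*(c) Let $p=3$, $\mathcal M_1=\mathcal M_2=\{\emptyset\}$ and $\mathcal M_3=\{\{1\},\{2\}\}$. Every estimator with values in $\bigcup_{m\in\mathcal M}\mathcal S_m$ satisfies*

$$\sup_\Omega\Big[\mathbb E\,\mathcal K(\Omega;\widehat\Omega)-\min_{m\in\mathcal M}\mathcal K(\Omega;\Omega_m)\Big]\ge\frac1{32\sqrt n}.$$

**Remark 4.3.** By (a), the range of Theorem 4.3 cannot be extended. Letting $q$, $p/q$ and $n/q$ tend to infinity in (b) shows that the coefficient of $\sqrt D$ in $V$ cannot be lowered, whatever $L_0$. Theorem 6.1 shows the same for the coefficient of $\sqrt{2\Delta}$. Part (c) is an instance of the known suboptimality of selectors [13]. In that example, Theorem 4.3 gives an excess of order $1/n$.

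## 5. Adaptive banding

Let $\mathcal M_{\rm ord}$ be the collection in which $m_i$ consists of the $|m_i|$ immediate predecessors of $i$, with $|m_i|\le\min(n/2,n-3)$. Let $\widehat\Omega_m$ be the maximum likelihood estimator in $\mathcal S_m$.

**Corollary 5.1.** *There is an estimator such that, for every $\Omega$,*

$$\mathbb E\,\mathcal K(\Omega;\widetilde\Omega)\le\min_{m\in\mathcal M_{\rm ord}}\Big\{\mathbb E\,\mathcal K(\Omega;\widehat\Omega_m)+\frac Ln\sum_{i=1}^p\sqrt{(|m_i|+1)\log(|m_i|+2)}\Big\}.$$

**Remark 5.1.** The risk of $\widehat\Omega_m$ is at least $(p+|m|)/(2n)$. Hence the risk of $\widetilde\Omega$ is at most $1+o(1)$ times that of the oracle whenever the average bandwidth of the oracle tends to infinity. In [23, Cor. 5.1], this factor is $L_{K,\eta}$ and $\tau_n$ is added.

## 6. Complete graph selection

### 6.1. Oracle inequalities

Let $p\ge2$. Apply Theorem 4.3(ii) to all the graphs with $d(m)\le n-3$, whatever their ordering, with

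$$\Delta_m=\sum_{i=1}^p\Big[(|m_i|+1)\log2+\log\binom{p-1}{|m_i|}\Big].$$

These weights are admissible, as one sees by summing over each $m_i$ separately. Since $\Delta_m\le p\log 2+|m|\log(2p)$, the resulting estimator $\widetilde\Omega_{\rm co}$ satisfies

$$\mathbb E\,\mathcal K(\Omega;\widetilde\Omega_{\rm co})\le\min_{d(m)\le n-3}\Big\{\mathcal K(\Omega;\Omega_m)+L\,\frac{p+|m|\log p}{n-d(m)}\Big\}.$$

### 6.2. Adaptiveness to unknown sparsity

Let $\mathcal U_1[k,p]$ be the union of the models $\mathcal S_m$ over the ordered graphs with $d(m)\le k$. Let $\mathcal U_*[k,p]$ be the union over all graphs with $d(m)\le k$.

**Theorem 6.1.** *There is a bounded function $\varepsilon$, tending to $0$ at infinity, such that for all $1\le k<p$ and $n\ge k+3$,*

$$\big(1-\varepsilon(p/k)\big)\frac{kp\log(ep/k)}{n-k}\le\mathcal R_n(\mathcal U_1[k,p])\le\sup_{\Omega\in\mathcal U_*[k,p]}\mathbb E\,\mathcal K(\Omega;\widetilde\Omega_{\rm co})\le\big(1+\varepsilon(p/k)\big)\frac{kp\log(ep/k)}{n-k-5/2}.$$

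*If moreover $k\le n/2$, the two middle terms lie between two positive universal multiples of $kp\log(ep/k)/n$.*

**Remark 6.1.** When $p/k$ and $n-k$ tend to infinity, $\widetilde\Omega_{\rm co}$ attains the exact minimax constant without knowing $k$. At first order, not knowing the ordering costs nothing.

**Remark 6.2.** The corresponding result [23, Prop. 6.2] has unspecified constants. It assumes $n\ge Lk^2\log(ep/k)$ and a bound on $\mathcal K(\Omega;I_p)$, and neither condition is needed here. The limit of order $n/\log p$ on the number of parents, believed there to be unimprovable, is not intrinsic to the Kullback loss.

## 7. Discussion

*Computation.* Theorem 4.3 describes what is statistically achievable. Its estimator involves a nonlinear equation in high dimension and a passage to the limit. It need not have a sparse Cholesky factor. We do not know whether an efficient procedure satisfies comparable bounds.

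*Sharpness.* The two coefficients in $V$ are optimal separately. We do not claim that $V$ is the best possible function of $(d,D,\Delta)$. In particular, Theorem 6.1 leaves the minimax rate open when $k>n/2$ and $p/k$ is bounded. All our bounds are in expectation and use the Gaussian assumption.

## 8. Proofs

We use two published results besides standard facts on Gaussian samples and on entropy.

**Yau's theorem** [26]. *Let $\omega$ be the Fubini–Study form on $\mathbb{CP}^a$, equal to $\mathrm i\partial\bar\partial\log(1+|\zeta|^2)$ in an affine chart. Let $F$ be smooth and positive, with mean one for the normalized volume $\omega^a$. There is a unique smooth real function $\varphi$ with mean zero such that $\omega+\mathrm i\partial\bar\partial\varphi$ is positive and $(\omega+\mathrm i\partial\bar\partial\varphi)^a=F\omega^a$.*

**Komlós's theorem** [14]. *A sequence of random vectors of fixed dimension that is bounded in $L^1$ has a subsequence whose Cesàro means converge almost surely to a finite limit.*

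### 8.1. Proof of Proposition 4.1

Write $s=s_{i,m_i}$ and $R'=R+(X_i-\langle\widehat\beta,X_{m_i}\rangle)^2/(1+h)$. The pair $(X_{m_i},X_i)$ follows a Gaussian linear model with noise variance $s$. Hence $R/s\sim\chi^2(u)$ and $R'/s\sim\chi^2(u+1)$. By (4),

$$-\log\widehat q_{i,m_i,t}=\log\frac{\sqrt\pi\,\Gamma(u/2)}{\Gamma((u+1)/2)}+\frac12\log(1+h)+\frac{u+1}2\log R'-\frac u2\log R .$$

Let $\psi=\Gamma'/\Gamma$, so that $\mathbb E\log\chi^2(\nu)=\log2+\psi(\nu/2)$. The quantity $1+h$ is the ratio of the Gram determinants of $t+1$ and of $t$ observations. Bartlett's decomposition therefore gives $\mathbb E\log(1+h)=\psi(\frac{t+1}2)-\psi(\frac{u+1}2)$. The expectation that we must bound equals

$$\tfrac12\log(2\pi es)+\tfrac12\big[\psi(\tfrac{t+1}2)-\psi(\tfrac{u+1}2)\big]+g(u+1)-g(u),$$

where $g(\nu)=\frac\nu2\psi(\frac\nu2)-\log\Gamma(\frac\nu2)-\frac\nu2$.

For $y>1/2$, we have $\psi'(y)=\sum_{j\ge0}(y+j)^{-2}\le(y-\frac12)^{-1}$. The second term is thus at most $d/(2u)$. We also get $\psi'(y)\le y^{-2}+(y+\frac12)^{-1}$ for all $y>0$, whence

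$$g'(\nu)=\frac\nu4\psi'\Big(\frac\nu2\Big)-\frac12\le\frac1\nu-\frac1{2(\nu+1)}.$$

Integrate over $[u,u+1]$, bounding the first function by the trapezoid rule and the second by the midpoint rule:

$$g(u+1)-g(u)\le\frac1{2u}+\frac1{2u+2}-\frac1{2u+3}\le\frac1{2u-1}.\qquad\square$$

### 8.2. Proof of Theorem 4.2

For a function $\Phi$ on $\mathbb C^p$, we define $\mathsf H$ and $\mu$ as in (5).

**Lemma 8.1.** *Let $f$ be a continuous density on $\mathbb C^p$ with $f(e^{\mathrm i\theta}z)=f(z)$ and $f(z)=O(e^{-|z|})$. For every $\varepsilon>0$, there is a smooth real function $\Phi$, with bounded first and second derivatives, such that $\mathsf H$ is positive definite and*

$$\det\mathsf H(z)\,e^{-\mu(z)}\ge e^{-\varepsilon}\pi^pf(z)\qquad\text{for all }z .$$

*Proof.* Choose an integer $r\ge2$ such that $\big(\frac{r-1}{r+p-1}\big)^p\ge e^{-\varepsilon/2}$, and put $c=(r-1)!/(r+p-1)!$. Write the points of $\mathbb{CP}^{p+r-1}$ as $[z:w]$, with $z\in\mathbb C^p$ and $w\in\mathbb C^r$. Define

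$$F_0[z:w]=c\,\pi^pf\Big(\frac z{|w|}\Big)\Big(1+\frac{|z|^2}{|w|^2}\Big)^{p+r}\quad\text{if }w\neq0,\qquad F_0[z:0]=0 .$$

The invariance of $f$ makes $F_0$ well defined, and the decay of $f$ makes it continuous.

If $(z,w)$ is a standard complex Gaussian vector, then $[z:w]$ follows the normalized Fubini–Study volume. Since $|w|^2$ has the Gamma law of shape $r$, the vector $z/|w|$ has density $(c\pi^p)^{-1}(1+|\cdot|^2)^{-p-r}$. Hence $F_0$ has mean one.

Take a smooth function strictly between $F_0$ and $F_0+\varepsilon/2$. Average it over the unitary group $U(r)$ acting on $w$, and normalize it. This gives a smooth, positive, $U(r)$-invariant function $F\ge e^{-\varepsilon/2}F_0$ with mean one. Let $\varphi$ be given by Yau's theorem. By uniqueness, $\varphi$ is $U(r)$-invariant.

In the chart $w=(1,v)$ with $v\in\mathbb C^{r-1}$, put

$$G(z,v)=\log(1+|z|^2+|v|^2)+\varphi[z:1:v],\qquad\Phi_0(z)=G(z,0).$$

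Yau's equation says that the complex Hessian of $G$ is positive definite, with determinant $F[z:1:v]\,(1+|z|^2+|v|^2)^{-p-r}$. The invariance of $\varphi$ gives

$$G(z,v)=\log(1+|v|^2)+\Phi_0\Big(\frac z{\sqrt{1+|v|^2}}\Big).$$

Let $\mathsf H_0$ and $\mu_0$ be attached to $\Phi_0$. By the last formula, the complex Hessian of $G$ at $v=0$ is block diagonal, with blocks $\mathsf H_0(z)$ and $(1-\mu_0(z))I_{r-1}$. Thus $\mathsf H_0$ is positive definite, $\mu_0<1$, and

$$\det\mathsf H_0\,(1-\mu_0)^{r-1}\ge e^{-\varepsilon/2}c\,\pi^pf .$$

Take $\Phi=(r-1)\Phi_0$. Since $(1-\mu_0)^{r-1}\le e^{-\mu}$ and $(r-1)^pc\ge e^{-\varepsilon/2}$, the required inequality follows.

Finally, $\varphi$ lifts to a smooth function on $\mathbb C^{p+r}\setminus\{0\}$ that is homogeneous of degree zero. Its derivatives are therefore bounded outside the unit ball. The first and second derivatives of $\log(1+|z|^2)$ are bounded as well. $\square$

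The vector $Z=(X^{(n-1)}+\mathrm iX^{(n)})/\sqrt2$ has density $g_\Omega(z)=\pi^{-p}\det\Omega\;e^{-z^*\Omega z}$.

**Lemma 8.2.** *Let $f$ be a continuous density on $\mathbb C^p$ lying between two positive multiples of $e^{-|z|}$, and let $\varepsilon>0$. There is a continuous map $A$ from $\mathbb C^p$ to the real positive definite matrices such that*

$$2\,\mathbb E\,\mathcal K(\Omega;A(Z))\le\mathrm{KL}(g_\Omega\,\|\,f)+\varepsilon\qquad\text{for every }\Omega .$$

*Proof.* Let $\bar f$ be the average of $f$ over the rotations $z\mapsto e^{\mathrm i\theta}z$. These rotations preserve the law of $Z$, so $\mathbb E\log\bar f(Z)\ge\mathbb E\log f(Z)$ by Jensen's inequality. Apply Lemma 8.1 to $\bar f$ and set $A=\operatorname{Re}\mathsf H=(\mathsf H+\overline{\mathsf H})/2$. By concavity of $\log\det$ on positive definite Hermitian matrices, $\det A\ge\det\mathsf H$.

In the coordinates $z=(x+\mathrm iy)/\sqrt2$,

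$$A=\tfrac12(\nabla_x^2\Phi+\nabla_y^2\Phi),\qquad\mu=\tfrac12(x\cdot\nabla_x\Phi+y\cdot\nabla_y\Phi).$$

Gaussian integration by parts in $x$ and in $y$ gives $\mathbb E\,\mu(Z)=\mathbb E\operatorname{tr}(\Sigma A(Z))$. Therefore

$$\begin{aligned}2\,\mathbb E\,\mathcal K(\Omega;A(Z))&=\mathbb E\big[\mu(Z)-\log\det A(Z)\big]+\log\det\Omega-p\\&\le\varepsilon-\mathbb E\log f(Z)-p\log\pi+\log\det\Omega-p .\end{aligned}$$

The last three terms add up to $\mathbb E\log g_\Omega(Z)$. $\square$

*Proof of Theorem 4.2.* Put $B(\Omega)=\mathbb E\,\mathrm{KL}(P_\Omega\|\widehat q)$. Let $Q$ be the density of $(x+\mathrm iy)/\sqrt2$ when $x$ and $y$ are independent with density $\widehat q$. Then $\mathrm{KL}(g_\Omega\|Q)=2\,\mathrm{KL}(P_\Omega\|\widehat q)$.

Let $f_*$ be the density proportional to $e^{-|z|}$, and put $c_\Omega=\sup g_\Omega/f_*<\infty$. Fix a sequence $(h_l)$ of continuous, compactly supported densities that is $L^1$-dense in the set of all densities. For each pair $(l,j)$ of positive integers, let $A_{l,j}$ be given by Lemma 8.2 for $\varepsilon=1/j$ and

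$$f_{l,j}=\frac{h_l+f_*/j}{1+1/j}.$$

Let $l(j)$ be the first index $l$ with $\|h_l-Q\|_1\le j^{-2}$. It is a measurable function of the first $n-2$ observations, so it is independent of $Z$. Since $Q\le(h_l+f_*/j)(1+j|Q-h_l|/f_*)$, we have

$$\mathrm{KL}(g_\Omega\|f_{l(j),j})\le\mathrm{KL}(g_\Omega\|Q)+\frac{c_\Omega+1}j .$$

The estimator $\widetilde\Omega_j=A_{l(j),j}(Z)$ therefore satisfies

$$\mathbb E\,\mathcal K(\Omega;\widetilde\Omega_j)\le B(\Omega)+\frac{c_\Omega+2}{2j}\qquad\text{for all }\Omega\text{ and }j. \tag{6}$$

If $B$ is identically infinite, there is nothing to prove. Otherwise, fix $\Omega_0$ with $B(\Omega_0)<\infty$. Since $y-1-\log y\ge y/2-\log2$, the bound (6) shows that $(\widetilde\Omega_j)$ is bounded in $L^1$ under $\Omega_0$. By Komlós's theorem, the Cesàro means of a subsequence converge almost surely to a positive semi-definite matrix $\widetilde\Omega$. The laws of the sample are mutually equivalent, so the convergence holds almost surely under every $\Omega$.

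Extend $\mathcal K(\Omega;\cdot)$ by $+\infty$ on singular matrices. It is then non-negative, convex and lower semicontinuous. Fatou's lemma and (6) give $\mathbb E\,\mathcal K(\Omega;\widetilde\Omega)\le B(\Omega)$ for every $\Omega$. Taking $\Omega=\Omega_0$ shows that $\widetilde\Omega$ is almost surely positive definite. $\square$

### 8.3. Proof of the risk upper bounds

Put $N=n-2$. Consider independent copies of a pair $(U,Y)$ with conditional density $f(y\mid u)$. For a positive conditional density estimator $\widehat q$, write

$$r(\widehat q)=\mathbb E\log\frac{f(Y\mid U)}{\widehat q(Y\mid U)},$$

where $(U,Y)$ is independent of the sample. We say that $\widehat q$ has *size $t$* if it depends only on the first $t$ observations. All the families below are finite. The first lemma is the progressive mixture bound of [2, 5, 25].

**Lemma 8.3.** *Let the estimators $\widehat q_j$ have size $t$, let $\omega_j>0$ satisfy $\sum_j\omega_j\le1$, and let $v\ge1$ be an integer. There is an estimator $\widehat q$ of size $t+v-1$ such that $r(\widehat q)\le r(\widehat q_j)+v^{-1}\log(1/\omega_j)$ for all $j$.*

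*Proof.* For $0\le s<v$, let $\bar q_s$ be the mixture of the $\widehat q_j$ with weights proportional to $\omega_j\prod_{a=t+1}^{t+s}\widehat q_j(Y^{(a)}\mid U^{(a)})$. By telescoping,

$$\prod_{s=0}^{v-1}\bar q_s\big(Y^{(t+s+1)}\mid U^{(t+s+1)}\big)\ge\omega_j\prod_{a=t+1}^{t+v}\widehat q_j\big(Y^{(a)}\mid U^{(a)}\big).$$

Hence $\sum_sr(\bar q_s)\le v\,r(\widehat q_j)+\log(1/\omega_j)$. Take $\widehat q=v^{-1}\sum_s\bar q_s$ and use the convexity of $r$. $\square$

The next lemma combines estimators that leave different numbers of observations unused.

**Lemma 8.4.** *Let $\widehat q_j$ have size $N+1-w_j$, where $w_j\ge1$ is an integer, and let $\omega_j>0$ satisfy $\sum_j\omega_j\le1/2$. There is an estimator $\widehat q$ of size $N$ such that, for all $j$,*

$$r(\widehat q)\le r(\widehat q_j)+\frac{4\log(1/\omega_j)}{w_j}+8\sum_{j'}\frac{\omega_{j'}}{w_{j'}} .$$

*Proof.* Say that $j$ has level $a$ if $2^a\le w_j<2^{a+1}$. Going down from the highest level, we build estimators $G_a$ of size $N+1-\lceil2^{a-1}\rceil$.

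The estimators of level $a$ and $G_{a+1}$ all have size $N+1-2^a$. Apply Lemma 8.3 to them with $v=\lfloor2^{a-1}\rfloor+1$. Give the weights $\omega_j$ to the former and the remaining mass to $G_{a+1}$, which is omitted at the highest level. This defines $G_a$.

For $j$ of level $a$, we have $v>w_j/4$. Also $-\log(1-y)\le2y$ on $[0,1/2]$. Thus

$$r(G_a)\le r(\widehat q_j)+\frac{4\log(1/\omega_j)}{w_j},\qquad r(G_a)\le r(G_{a+1})+8\sum_{j'\text{ of level }a}\frac{\omega_{j'}}{w_{j'}} .$$

Take $\widehat q=G_0$. $\square$

**Proposition 8.5.** *For each $m$ in a finite set, let $d_m$ and $D_m$ be integers with $0\le d_m<\min(N,D_m)$, and let $\sum_me^{-\Delta_m}\le1$. Suppose that for $d_m<t\le N$ we have estimators of size $t$ with*

$$r(\widehat q_{m,t})\le b_m+\frac{D_m}{2(t-d_m)-1}.$$

*There is an estimator $\widehat q$ of size $N$, not depending on the numbers $b_m$, such that $r(\widehat q)\le b_m+V(d_m,D_m,\Delta_m)$ for all $m$.*

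*Proof.* Group the indices $m$ into classes according to the triple $j=(d,D,l)=(d_m,D_m,\lceil\Delta_m\rceil)$. For each class, put

$$x=D+l,\qquad\omega_j=(x+1)^{-6},\qquad\nu=N-d-\tfrac12 .$$

At most $x^2$ classes share a value of $x$, so $\sum_j\omega_j\le1/2$. Set

$$A=\sqrt{D/2},\qquad B=\sqrt{l+1},\qquad C=\sqrt{24\log(x+1)},\qquad S=A+B+C,$$

and define the positive integers

$$u=\Big\lceil\frac12+\frac{\nu A}S\Big\rceil,\qquad v=\Big\lceil\frac{\nu B}S\Big\rceil,\qquad w_j=\Big\lceil\frac{\nu C}S\Big\rceil .$$

Their sum is smaller than $N-d+3$, hence at most $N-d+2$.

Within the class, apply Lemma 8.3 to the estimators $\widehat q_{m,d+u}$ with the weights $e^{-\Delta_m}$. The result has size $d+u+v-1\le N+1-w_j$. Then combine the classes by Lemma 8.4. For $m$ in the class $j$,

$$r(\widehat q)\le b_m+\frac{A^2}{u-\frac12}+\frac{B^2}v+\frac{C^2}{w_j}+8\sum_{j'}\frac{\omega_{j'}}{w_{j'}}\le b_m+\frac{S^2}\nu+8\sum_{j'}\frac{\omega_{j'}}{w_{j'}} .$$

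In every class, $S/C\le L\sqrt x$. Since $(d+1)(N-d)\ge N$, we also have $1/\nu\le2/(N-d)\le2x/N$. Hence

$$\sum_{j'}\frac{\omega_{j'}}{w_{j'}}\le\frac LN\sum_{x\ge1}\frac{x^{7/2}}{(x+1)^6}\le\frac LN\le\frac L\nu .$$

It follows that $r(\widehat q)\le b_m+(S^2+L)/\nu$. As $2\nu=2(n-d)-5$ and $l\le\Delta_m+1$, this is at most $b_m+V(d_m,D_m,\Delta_m)$ when $L_0$ is large enough. $\square$

*Proof of Theorem 4.3.* For (i), apply Proposition 8.5 to each row, with $U=X_{<i}$ and $Y=X_i$. By Proposition 4.1, the densities (4) satisfy its hypothesis with $d=|m_i|$, $D=|m_i|+1$ and $b=\frac12\log(s_{i,m_i}/s_i)$. The product of the $p$ resulting conditional densities is a density on $\mathbb R^p$. Its Kullback risk is the sum of the $p$ conditional risks. We conclude by (3) and Theorem 4.2.

For (ii), take $Y=X$ and no covariate. Since $m$ is acyclic, $\widehat q_{m,t}(x)=\prod_i\widehat q_{i,m_i,t}(x_i\mid x_{m_i})$ is a density. By Proposition 4.1 and (3),

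$$r(\widehat q_{m,t})\le\mathcal K(\Omega;\Omega_m)+\frac{p+|m|}{2(t-d(m))-1}.$$

Apply Proposition 8.5, then Theorem 4.2. $\square$

*Proof of Corollaries 4.4 and 5.1.* For $|m_i|=d$, take $\Delta_{i,m_i}=dH_i(d)+2\log(d+2)$. These weights are admissible since $\sum_{d\ge0}(d+2)^{-2}<1$. With $y=d(1+\sqrt{2H_i(d)})^2$, the numerator of $V$ is at most

$$\big(\sqrt y+L\sqrt{\log(y+2)}\big)^2\le Ky+L_K .$$

This proves Corollary 4.4.

For banding, $H_i=0$. When $d\le\min(n/2,n-3)$, the same bound gives

$$V\le\frac{d+1}{2(n-d-2)}+\frac Ln\sqrt{(d+1)\log(d+2)} .$$

By [23, Prop. 4.1 and Cor. 4.2], $\mathbb E\,\mathcal K(\Omega;\widehat\Omega_m)\ge\mathcal K(\Omega;\Omega_m)+\sum_i\frac{|m_i|+1}{2(n-|m_i|-2)}$. Corollary 5.1 follows. $\square$

### 8.4. Proofs of the minimax bounds

Consider the regression $Y=\langle\beta,U\rangle+\epsilon$, where $U\sim\mathcal N(0,I_q)$, $\epsilon\sim\mathcal N(0,1)$, and $\beta$ has a prior $\Pi$ with a finite second moment. Bold letters denote the design matrix and the vectors of observations. Define

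$$B_t=\inf_{b,\widehat s}\ \frac12\,\mathbb E\Big[\log\widehat s+\frac{1+\|b-\beta\|^2}{\widehat s}-1\Big],$$

where the infimum is over estimators based on $t$ observations. The sequence $(B_t)$ is non-increasing. Minimizing given the data, or pointwise in $\widehat s$, yields

$$B_t=\tfrac12\,\mathbb E\log\big[1+\operatorname{tr}\operatorname{Cov}(\beta\mid\text{data})\big],\qquad B_t\ge\inf_b\tfrac12\,\mathbb E\log(1+\|b-\beta\|^2). \tag{7}$$

**Lemma 8.6.** *Let $(X_1,\dots,X_q)=U$ and $X_i=\langle\beta_i,U\rangle+\epsilon_i$ for $q<i\le p$, with independent standard noises and independent $\beta_i\sim\Pi$. Every estimator of $\Omega$ has Bayes risk at least $(p-q)B_n$.*

*Proof.* Fix $i>q$. The estimated predictor of $X_i$ can be written as $\langle b,U\rangle+\sum_{q<j<i}c_j\epsilon_j$, where $b$ depends on the sample and on $(\beta_j)_{j\ne i}$. In (2), we thus have $l_i\ge\|b-\beta_i\|^2$. Given $\mathbf U$, the family $(\beta_j,\mathbf X_j)_{j>q,\,j\ne i}$ is independent of $(\beta_i,\mathbf X_i)$. It only acts as an external randomization, so the $i$-th term of (2) has expectation at least $B_n$. $\square$

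*Proof of Proposition 4.5.* (a) Restrict to the submodel in which one variable, placed last, has $n-2$ parents, coefficients $\beta$ and noise variance $s$. All the other variables are independent and standard. Let $\widehat s$ be the estimated conditional variance of the last variable. If the risk is bounded, then (2) provides a constant $C$ such that, for all $(\beta,s)$,

$$\mathbb E[s/\widehat s]\le C,\qquad\mathbb P(\widehat s>Cs)\le1/4 .$$

Let $\mathbb P_j$ be the law of the sample when $s=\sigma_j:=1000^j$ and $\beta\sim\mathcal N(0,\tau^2I)$. Under $\mathbb P_j$, the residual sum of squares satisfies $R/\sigma_j\sim\chi^2(2)$. The events

$$E_j=\{\sigma_j/10\le R\le10\sigma_j,\ \widehat s\le C\sigma_j\}$$

are disjoint, and $\mathbb P_j(E_j)\ge1/2$.

Given the design $\mathbf U$ of the parents, the response has law $\mathcal N(0,\sigma_jI_n+\tau^2\mathbf U\mathbf U^*)$. This covariance increases with $j$. For $j\le J$, the density ratio is thus at least the square root of the ratio of the determinants, and

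$$\frac{d\mathbb P_J}{d\mathbb P_j}\ge\frac{\sigma_j}{\sigma_J}\,\kappa,\qquad\kappa=\det\big(I+\sigma_J\tau^{-2}(\mathbf U^*\mathbf U)^{-1}\big)^{-1/2}\le1 ,$$

with $\kappa=1$ if $n=2$. Consequently,

$$C\ge\mathbb E_J[\sigma_J/\widehat s]\ge\frac1C\sum_{j=1}^J\mathbb E_j[\kappa\mathbf 1_{E_j}]\ge\frac JC\Big(\frac12-\mathbb E[1-\kappa]\Big).$$

Letting $\tau\to\infty$ gives $J\le2C^2$ for every $J$, a contradiction.

(b) Take $\Pi=\mathcal N(0,\tau^2I_q)$. The posterior covariance is $(\tau^{-2}I+\mathbf U^*\mathbf U)^{-1}$. Use (7), the inequality $\operatorname{tr}A^{-1}\ge q^2/\operatorname{tr}A$, and the convexity of $y\mapsto\log(1+q^2/y)$. This gives $B_n\ge\frac12\log(1+q/(n+\tau^{-2}))$. Apply Lemma 8.6 and let $\tau\to\infty$.

(c) Let $\delta=1/(4\sqrt n)$ and $X_3=(1\pm\delta)X_1+(1\mp\delta)X_2+\epsilon$, where $X_1,X_2,\epsilon$ are independent and standard. The two laws of the sample have Kullback divergence $4n\delta^2=1/4$. By Pinsker's inequality, under one of them the estimator lies in the worse model with probability at least $1/4$. By (3), the biases of the two models differ by

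$$\frac12\log\frac{1+(1+\delta)^2}{1+(1-\delta)^2}\ge\frac\delta2 .\qquad\square$$

*Proof of Theorem 6.1.* If $d(m)\le k$, then $p+|m|\le2kp$ and $\Delta_m\le kp[\log(ep/k)+2]$. The upper bound follows from Theorem 4.3(ii).

For the lower bound, consider any sequence of triples $(n,k,p)$ with $n\ge k+3$ and $p/k\to\infty$. Put

$$M=\Big\lfloor\frac p{k\log(p/k)}\Big\rfloor,\qquad q=kM,\qquad\Lambda=k\log M,\qquad T=\frac\Lambda{n-k}.$$

Then $q=o(p)$ and $\log M\sim\log(ep/k)$. By Lemma 8.6, it suffices to find, for each small $\delta>0$, priors on $k$-sparse vectors such that $\liminf B_n/T\ge1-3\delta$. Passing to subsequences, we may assume that $T$ is bounded or that $T\to\infty$.

Split the $q$ coordinates into $k$ blocks of size $M$. The support $S$ of $\beta$ contains one uniformly chosen coordinate from each block, independently across blocks. Its entropy is $\Lambda$.

*Case 1: $T$ is bounded.* We follow the area argument of [19], with the block structure of sparse superposition codes [12]. In this case $n\to\infty$ and $k=o(n)$. Let $n'=\lceil(1+\delta)n\rceil$ and $\beta=a\mathbf 1_S$, where $a$ is defined by

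$$\tfrac{n'}2\log(1+ka^2)=\Lambda .$$

Let $I_t$ be the mutual information between $S$ and the first $t$ observations. The increment $I_{t+1}-I_t$ is the smallest Bayes Kullback risk of a conditional density estimator. Hence $I_{t+1}-I_t\le B_t\le B_0\le\Lambda/n'$, and

$$(n'-n)B_n\ge I_{n'}-I_n\ge\frac{n'-n}{n'}\,\Lambda-\mathcal H, \tag{8}$$

where $\mathcal H$ is the conditional entropy of $S$ given $n'$ observations.

Writing $\ell$ for the likelihood, we have $\mathcal H=\mathbb E\log\sum_{S'}\ell(S')/\ell(S)$. For a set $A$ of blocks, let $\boldsymbol\epsilon_A$ be the sum of $\boldsymbol\epsilon$ and of the columns $a\mathbf U_j$ with $j\in S$ in a block of $A$. Put

$$\sigma_A^2=1+|A|a^2,\qquad W_A=\tfrac12\big(\|\boldsymbol\epsilon\|^2-\|\boldsymbol\epsilon_A\|^2/\sigma_A^2\big).$$

Suppose that $S'$ differs from $S$ exactly on the blocks of $A$. Integrating out the columns outside $S$ gives

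$$\mathbb E\big[\ell(S')/\ell(S)\ \big|\ S,\mathbf U_S,\boldsymbol\epsilon\big]=\sigma_A^{-n'}e^{W_A}.$$

There are at most $M^{|A|}$ such supports, and $M^{|A|}\le\sigma_A^{n'}$ by concavity of the logarithm. Jensen's inequality then yields, for $0<\lambda\le1$,

$$\mathcal H\le\mathbb E\log\sum_Ae^{W_A}\le\frac1\lambda\log\sum_A\mathbb E\,e^{\lambda W_A}.$$

The variable $W_A$ is a sum of $n'$ independent copies of $\theta\xi\xi'$, where $\xi,\xi'$ are independent standard normal variables and $\theta^2=1-\sigma_A^{-2}\le\min(1,2\Lambda/n')$. For $\lambda^2\le1/2$,

$$\mathbb E\,e^{\lambda W_A}=(1-\lambda^2\theta^2)^{-n'/2}\le e^{2\lambda^2\Lambda}.$$

There are $2^k$ sets $A$. Taking $\lambda=(\log M)^{-1/2}$ gives $\mathcal H\le3k\sqrt{\log M}=o(\Lambda)$. By (8), $\liminf B_n/T\ge1/(1+\delta)$.

*Case 2: $T\to\infty$.* In this case $n=o(\Lambda)$. Define $\sigma$ by $\log\sigma=(1-3\delta)T$ and put $a=\sigma/\sqrt k$. Let the non-zero coordinates of $\beta$ be independent and uniform on $[a,2a]$.

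Let $\mathbb P$ be the law of $(S,\mathbf U,\mathbf Y)$. Let $\mathbb Q$ be the law under which $\mathbf Y\sim\mathcal N(0,\sigma^2I_n)$ is independent of $(S,\mathbf U)$. Extending the integral over the coefficients from $[a,2a]^k$ to $\mathbb R^k$, we see that the density of $\mathbf Y$ given $(S,\mathbf U)$ is at most

$$a^{-k}(2\pi)^{-(n-k)/2}\det(\mathbf U_S^*\mathbf U_S)^{-1/2}.$$

Thus $\log(d\mathbb P/d\mathbb Q)\le(1-3\delta)\Lambda+W$, where

$$W=\frac k2\log(2\pi)+\frac{\|\mathbf Y\|^2}{2\sigma^2}+\frac12\log_+\frac{k^k}{\det(\mathbf U_S^*\mathbf U_S)}\ \ge0 .$$

The determinant is distributed as a product of variables $\chi^2(n-k+j)$, $1\le j\le k$. Since $k^k\le e^kk!$ and $\mathbb E[j/\chi^2(n-k+j)]\le1$, the last logarithm has expectation at most $2k$. Also $\mathbb E\|\mathbf Y\|^2\le5n\sigma^2$. Hence $\mathbb E\,W\le Ln$, and $\mathbb P(W>\delta\Lambda)\to0$ by Markov's inequality.

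Given an estimator $b$, let $\widehat S$ select the largest coordinate of $b$ in each block. Let $E$ be the event that $\widehat S$ is wrong in at most $\delta k$ blocks. Under $\mathbb Q$, the sets $\widehat S$ and $S$ are independent, so $\mathbb Q(E)\le2^kM^{-(1-\delta)k}$. It follows that, uniformly in $b$,

$$\mathbb P(E)\le\mathbb P(W>\delta\Lambda)+e^{(1-2\delta)\Lambda}\,\mathbb Q(E)\le o(1)+(2M^{-\delta})^k\longrightarrow0 .$$

Each wrong block contributes at least $a^2/2$ to $\|b-\beta\|^2$. By (7),

$$B_n\ge(1-o(1))\,\tfrac12\log(\delta\sigma^2/2)=(1-3\delta-o(1))\,T .$$

This completes the proof of the displayed bounds of the theorem.

It remains to prove the last assertion when $p/k$ is bounded by a constant. Proposition 4.5(b) with $q=\min(k,\lfloor p/2\rfloor)\ge k/2$ gives $\mathcal R_n(\mathcal U_1[k,p])\ge kp/(16n)$, which is of the announced order. $\square$
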